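# Faithful Gradients for Distance Queries in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient-based methods that query the distance to a set $P$ of $n$ points in $\mathbb R^d$ need more than accurate values. In fixed dimension, Abdelkader and Mount gave a smooth $(1+\varepsilon)$-approximation of this distance with $O(\log(n/\varepsilon))$ query time and $O(n/\varepsilon^{d/2})$ storage. They left open whether spurious local minima can be avoided, and whether the gradient can be made accurate. We answer both questions and remove the restriction on the dimension.

We construct smooth approximations that are $(1+\varepsilon)$-Lipschitz, whose gradients point away from averages of near-nearest sites, and whose only local minima are the sites. In fixed dimension this costs nothing in query time, storage, or Hessian norm. In arbitrary dimension we give a black-box reduction to approximate nearest-neighbor searching. It yields sublinear query time with almost linear storage, or query time $d^{O(1)}n^\delta$ with polynomial storage. Without the guarantee on minima, we obtain query time polynomial in $d$ and $\log n$ with polynomial storage.

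## 1 Introduction

Many objectives in learning, shape fitting and motion planning involve the distance function

$$d_P(x)=\min_{p\in P}\|x-p\|$$

of a finite set $P\subset\mathbb R^d$ of *sites*. To evaluate it quickly, one usually settles for an $\varepsilon$-approximate nearest neighbor ($\varepsilon$-ANN), a site within distance $(1+\varepsilon)d_P(x)$ of $x$. The distance to the reported site is a poor input for an optimizer: unless it is exact everywhere, it is discontinuous [AM23].

Smooth substitutes for $d_P$ go back to the regularized distances of Stein [Ste70] and Fraenkel [Fra79], which come without efficient data structures. The closest work to ours is by Abdelkader and Mount [AM26]. For constant $d$, they blend the distances to nearby sites over a cover by ellipsoids. This gives a smooth $(1+\varepsilon)$-approximation with the query time and storage of the ANN structure of Arya, da Fonseca and Mount [AFM17], and with a Hessian bound of optimal order.

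Three difficulties remain, and the first two are posed as open problems in [AM26]. Blending may create local minima away from $P$, where a descent method gets stuck. The gradient is only known to have norm $O(1)$, and nothing is known about its direction. Finally, the bounds are exponential in $d$, whereas the data in learning applications usually have high dimension. We know of no earlier smooth $(1+\varepsilon)$-approximation with sublinear query time in that setting.

Write $\mathrm{Prob}(S)$ for the probability vectors on a finite set $S$, and $\bar w=\sum_p w_p\,p$ for the mean of $w\in \mathrm{Prob}(S)$. We study the following problem, always with $0<\varepsilon\le1/2$.

**Faithful Distance-Query Problem.** Preprocess $P$ so that the value and gradient of an *$\varepsilon$-faithful* function $f$ can be computed at any query point. This means that $f$ vanishes on $P$, is $C^\infty$ elsewhere, and satisfies the following at every $x\notin P$.

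- **(F1)** $d_P(x)\le f(x)\le(1+\varepsilon)d_P(x)$.
- **(F2)** $\|\nabla f(x)\|\le1+\varepsilon$, and some $w\in\mathrm{Prob}(P)$ satisfies
$$\sum_p w_p\|x-p\|^2\le(1+\varepsilon)d_P(x)^2,\qquad\Big\|\nabla f(x)-\frac{x-\bar w}{d_P(x)}\Big\|\le\varepsilon .$$
- **(F3)** $\nabla^2f(x)\preceq \dfrac{2}{d_P(x)}\,I$.
- **(F4)** If $\|\nabla f(x)\|\le1/2$, then the Laplacian satisfies $\Delta f(x)\le-\dfrac1{\varepsilon\, d_P(x)}$.

By (F4), every critical point outside $P$ has a direction of strongly negative curvature, so the sites are the only local minima. Property (F3) is the one-sided bound that governs step sizes in gradient descent, and it does not depend on $\varepsilon$.

Property (F2) makes the gradient accurate wherever the true gradient is stable. Let $p$ be nearest to $x$, and suppose that all other sites are at distance at least $(1+\beta)d_P(x)$. Each such site $q$ has $\|x-q\|^2-d_P(x)^2\ge\beta\, d_P(x)\|q-p\|$. Averaging over $w$ gives $\|\nabla f(x)-\nabla d_P(x)\|\le\varepsilon+\varepsilon/\beta$. The bound $1+\varepsilon$ in (F2) cannot be replaced by $1$, since a $1$-Lipschitz function satisfying (F1) equals $d_P$.

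Our first theorem settles both open problems.

**Theorem 1.1.** *Let $d$ be a constant. For any set $P$ of $n$ points in $\mathbb R^d$, there is an $\varepsilon$-faithful function $f$ with $\|\nabla^2f\|=O(1/(\varepsilon d_P))$. Its value, gradient and Hessian can be computed in $O(\log(n/\varepsilon))$ time from a data structure of size*

$$O\big(n\,\varepsilon^{-d^2/(2d+2)}\log^{O(1)}(1/\varepsilon)\big)=O\big(n/\varepsilon^{d/2}\big).$$

The storage is slightly below that of [AM26]. We need this gain only to absorb logarithmic factors and have not optimized it. The second theorem turns any ANN structure, in any dimension, into a faithful one.

**Theorem 1.2.** *Let $d$ be arbitrary, and let $1\le L\le\log_2n$ be an integer. Suppose that $\frac{\varepsilon}{20L}$-ANN queries on any $m$-point subset of $P$ can be answered in time $T(m)\ge d$ using space $S(m)\ge dm$. Assume that $T$ is concave and nondecreasing and that $S(m)/m$ is nondecreasing. Then there is an $\varepsilon$-faithful function whose value and gradient can be computed with*

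$$\text{Query time: } O\big(dL\,n^{1/L}\log^2 n\cdot T(n^{1-1/L})\big)\qquad\text{and}\qquad\text{Space: } O(S(n)\log n).$$

*Its Hessian has norm $O\big((d+\varepsilon^{-1}L\log n)\log n/d_P\big)$.*

**Corollary 1.1.** *Fix $\varepsilon,\delta>0$. For any $n$ points in any dimension $d$, there is an $\varepsilon$-faithful function that can be evaluated with its gradient, exactly with high probability, within either of the following bounds:*

- *(a) time $d^{O(1)}n^{1-\Omega(\varepsilon^2)}$ and space $d\,n^{1+o(1)}$;*
- *(b) time $d^{O(1)}n^{\delta}$ and space $(dn)^{O(1)}$.*

The third theorem reaches the fast end of the high-dimensional trade-off, but it does not control local minima.

**Theorem 1.3.** *For any $n$ points in any dimension $d$, there is a function $f$, smooth outside $P$, that satisfies (F1), (F2) and $\|\nabla^2f\|\le\mathrm{poly}(d,\log n,1/\varepsilon)/d_P$. Its value and gradient can be computed deterministically in time $\mathrm{poly}(d,\log n,1/\varepsilon)$ from a data structure of size $d^{O(1)}(n/\varepsilon)^{O(\varepsilon^{-2}\log(1/\varepsilon))}$.*

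We use the real RAM with the floor function. It may also evaluate, in constant time, a fixed list of univariate functions and their derivatives: square root, logarithm, exponential, and the cutoff functions defined below. We bound storage and query time, and do not analyze preprocessing time.

The constructions rest on the fact that $\|x\|^2-d_P(x)^2$ is convex. Blending ordinarily destroys this convexity, and each theorem avoids the loss in a different way.

- For Theorem 1.1, we blend Taylor polynomials of an analytic convex function over ellipsoids defined by its own Hessian. The blending error is then smaller than the curvature in every direction.
- For Theorem 1.2, we reweight the sites slightly so that only a few of them compete at any query point. Approximate search then solves the weighted problem *exactly*.
- For Theorem 1.3, we approximate an average over random projections uniformly, together with its Hessian.

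Section 2 derives accurate gradients from convexity. Sections 3 and 4 prove Theorem 1.1, first for a query region separated from the sites and then in general. Sections 5 and 6 prove Theorems 1.2 and 1.3. Three technical proofs are deferred to the appendix.

## 2 Accurate Gradients Through Convexity

We work with the squared distance $D=d_P^2$. The constants in this section do not depend on $d$. The first lemma shows that accurate values and a sharp upper bound on the Hessian force an accurate gradient.

**Lemma 2.1.** *Let $0<r\le1$, and let $H$ be smooth on the ball $B(x,r)$. Suppose that $|H-D|\le\eta$ and $\nabla^2H\preceq(2+\eta)I$ on this ball. Then some $w\in\mathrm{Prob}(P)$ satisfies*

$$\sum_pw_p\|x-p\|^2\le D(x)+3\eta\qquad\text{and}\qquad\|\nabla H(x)-2(x-\bar w)\|\le3\eta/r .$$

*Proof.* For $\|u\|\le r$, Taylor's theorem gives $D(x+u)\le D(x)+\langle\nabla H(x),u\rangle+\|u\|^2+3\eta$. Expanding $D(x+u)=\min_w\sum_p w_p\|x+u-p\|^2$, we obtain

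$$\max_{\|u\|\le r}\ \min_w\Big[\sum_pw_p\|x-p\|^2-D(x)+\langle2(x-\bar w)-\nabla H(x),u\rangle\Big]\le3\eta .$$

The bracket is affine in each of $u$ and $w$. By the minimax theorem, some $w$ satisfies

$$\Big(\sum_pw_p\|x-p\|^2-D(x)\Big)+r\,\|2(x-\bar w)-\nabla H(x)\|\le3\eta .$$

Both terms are nonnegative, so each is at most $3\eta$. ∎

This conclusion survives blending, provided that the patches are as large as the distance to $P$.

**Lemma 2.2.** *Let $x\notin P$, and choose units so that $d_P(x)=1$. Suppose that $F=\sum_j\phi_jH_j$ near $x$, with $O(1)$ terms. Suppose that the $\phi_j$ are smooth, nonnegative, sum to $1$, and have $\|\nabla\phi_j(x)\|=O(1)$. Suppose that each $H_j$ satisfies the hypothesis of Lemma 2.1 with $r=\Omega(1)$ and $\eta\le1/2$. Then $f=(1+\eta)\sqrt F$ satisfies (F1) and (F2) at $x$, with $O(\eta)$ in place of $\varepsilon$.*

*Proof.* We have $|F(x)-1|\le\eta$, which gives (F1). Since $\sum_j\nabla\phi_j=0$,

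$$\nabla F=\sum_j\phi_j\nabla H_j+\sum_j(H_j-H_1)\nabla\phi_j. \tag{2.1}$$

The second sum has norm $O(\eta)$. Let $w^j$ be the vector that Lemma 2.1 provides for $H_j$, and put $w=\sum_j\phi_j(x)w^j$. Then $\|x-\bar w\|^2\le\sum_p w_p\|x-p\|^2\le1+3\eta$, and $\nabla f=(1+\eta)\nabla F/(2\sqrt F)$ is within $O(\eta)$ of $x-\bar w$. ∎

For later use we record the second derivatives. With $b_j=\nabla H_j-\nabla H_1$,

$$\nabla^2F=\sum_j\Big(\phi_j\nabla^2H_j+\nabla\phi_j\,b_j^{\mathsf T}+b_j\nabla\phi_j^{\mathsf T}+(H_j-H_1)\nabla^2\phi_j\Big),\tag{2.2}$$

$$\nabla^2f=\frac{1+\eta}{2\sqrt F}\,\nabla^2F-\frac{\nabla f\,\nabla f^{\mathsf T}}{f}.\tag{2.3}$$

## 3 The Well-Separated Case: Convex Blending

In this section and the next, $d$ is a constant, and $A\asymp B$ means that $A/B$ lies between two positive constants. We fix a sufficiently small $\lambda>0$ and put

$$\tau=\lambda/\ln^2(1/\lambda).$$

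Terms written $o(1)$ tend to zero with $\lambda$, uniformly over all inputs. We use the bump function $\mu(s)=\exp(1/(s^2-1))$ for $|s|<1$, extended by zero.

### 3.1 Regularizing the Squared Distance.

For a finite set $S$ and $w\in\mathrm{Prob}(S)$, define

$$J_x(w)=\sum_pw_p\|x-p\|^2+\lambda\|x-\bar w\|^2,\qquad G_S(x)=\min_wJ_x(w).$$

Up to a factor of $1+\lambda$, the function $G_S$ is the lower compensated convex transform of $d_S^2$ [ZCO15]. It is related to Lasry–Lions regularization [LL86] and to skin surfaces [Ede99]. It serves only as a reference, and we never evaluate it at query time.

**Lemma 3.1.** *We have $d_S^2\le G_S\le(1+\lambda)d_S^2$. Let $w^*$ minimize $J_x$, let $y^*$ be its mean, and let $v=x+\lambda(x-y^*)$. Then $\|v-x\|\le2\lambda d_S(x)$, the vector $w^*$ is supported on nearest neighbors of $v$, and*

$$J_x(w)-G_S(x)=\sum_pw_p\big(\|v-p\|^2-d_S(v)^2\big)+\lambda\|\bar w-y^*\|^2.\tag{3.1}$$

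*Proof.* The lower bound on $G_S$ is immediate, and the upper bound follows by placing all the weight on a nearest site. By convexity, $\|x-y^*\|^2\le G_S(x)$, which bounds $\|v-x\|$. Expanding around $y^*$ shows that

$$J_x(w)=\sum_p w_p\|v-p\|^2+\lambda\|\bar w-y^*\|^2+\text{const}.$$

The quadratic term has zero derivative at $w^*$, so $w^*$ minimizes the linear term. ∎

When all points are within distance $O(1)$ of $x$, moving each point in the support of $w$ by $O(\tau)$ changes $J_x(w)$ by $O(\tau)$. We use this observation repeatedly. The goal of this section is the following local result.

**Theorem 3.1.** *Let $X=B(0,1/4)$, and let $S\subset B(0,11)$ be a set of $m$ points with $d_S\ge1/4$ on $X$. There is a smooth function $H$ on $X$ such that:*

- *(i) $|H-G_S|=O(\tau\ln(1/\tau))$;*
- *(ii) $-O(1/\lambda)\,I\preceq\nabla^2H\preceq2(1+\lambda)I$;*
- *(iii) if $\|\nabla H(x)\|\le\frac32d_S(x)$, then $\Delta H(x)\le-\Omega(1/\lambda)$.*

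*Its value, gradient and Hessian can be computed in $O(\log(1/\lambda))$ time using $\min\{\lambda^{-d/2},m^{d+1}\}\log^{O(1)}(1/\lambda)$ space.*

### 3.2 Local Norms.

To avoid degeneracy, replace each site by the corners of a small cube, obtaining $S^+=S+\{-\tau,\tau\}^d$. Then $|G_{S^+}-G_S|=O(\tau)$ on $B(0,1)$. For the rest of this section, $J_x$, $w^*$ and $y^*$ refer to $S^+$.

Put $\Lambda=2(1+\lambda)$. For $y\in\operatorname{conv}S^+$, we can write

$$\min\{J_x(w):\bar w=y\}=(1+\lambda)\|x\|^2-\Lambda\langle x,y\rangle+U(y),\tag{3.2}$$

where $U$ is convex and does not depend on $x$. Let $E_x(y)\ge0$ be the quantity (3.2) minus $G_{S^+}(x)$. For $t>0$, define a convex set and a norm by

$$K_t(x)=\{y:E_x(y)\le t\},\qquad N_{x,t}(u)=\frac1t\max_{y,y'\in K_t(x)}\langle u,y-y'\rangle+\|u\|.$$

We abbreviate $N_{x,\tau}$ to $N_x$. Small balls of these norms play the role that Macbeath regions play in [AFM17, AM26]. The following lemma is proved in Section A.1.

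**Lemma 3.2.**

- *(a) If $t\le t'$, then $N_{x,t'}\le N_{x,t}\le(t'/t)N_{x,t'}$.*
- *(b) If $N_{x,t}(x'-x)\le1/12$, then $\frac13N_{x,t}\le N_{x',t}\le3N_{x,t}$.*
- *(c) If $\|x\|\le1$, then $K_\tau(x)$ contains a ball of radius $\Omega(\tau)$ and lies in $B(y^*,\sqrt{\tau/\lambda})$. In particular, $N_x(u)=O(\|u\|/\sqrt{\tau\lambda})$.*

### 3.3 Entropic Smoothing.

Next we replace the minimum over $y$ by an integral:

$$W(x)=\tau\ln\int_{\operatorname{conv}S^+}\exp\Big(\frac{\Lambda\langle x,y\rangle-U(y)}{\tau}\Big)\,dy .$$

This function is convex and analytic. Its third derivative is controlled by its second, as in the entropic barrier of Bubeck and Eldan [BE15]. The next lemma is proved in Section A.2.

**Lemma 3.3.** *For $\|x\|\le1$ and every vector $u$:*

- *(a) $\big|(1+\lambda)\|x\|^2-W(x)-G_S(x)\big|=O(\tau\ln(1/\tau))$;*
- *(b) $\|\nabla W(x)-\Lambda y^*\|=O(\sqrt{\tau/\lambda})$;*
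- *(c) $\partial_u^2W(x)\asymp\tau N_x(u)^2$ and $|\partial_u^3W(x)|=O(\tau N_x(u)^3)$.*

By (c), the unit ball of $N_x$ has volume $\asymp1/\nu(x)$, where $\nu(x)=\det(\nabla^2W(x)/\tau)^{1/2}$. The integral of $\nu$ therefore counts the patches that we need. We bound it in Section A.3.

**Lemma 3.4.** $\displaystyle\int_{B(0,1)}\nu=O\big(\min\{\tau^{-d/2},\ m^{d+1}\ln^{3d}(1/\lambda)\}\big).$

### 3.4 The Data Structure.

The search structure is a hierarchy of ellipsoids in the manner of [AFM17, AM18]. The partition of unity is the usual one for a slowly varying family of norms [Hör83, §1.4]. Let $\rho\le1/(240\sqrt d)$ be a small constant, to be fixed below.

**The hierarchy.** Consider the levels $t=\tau,2\tau,4\tau,\dots$, ending with the first $t\ge1$. Let $B_{a,t}(r)$ denote the ball of radius $r$ around $a$ in the norm $N_{a,t}$. At level $t$, choose a maximal set $A_t\subset X$ for which the balls $B_{a,t}(\rho)$ are pairwise disjoint.

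For every $x\in X$, the ball $B_{x,t}(\rho)$ meets one of these balls. Applying Lemma 3.2(b) twice gives $x\in B_{a,t}(10\rho)$ for its center $a$. By John's theorem, there is an ellipsoid $\mathcal E_a$ centered at $a$ with

$$B_{a,t}(10\rho)\subseteq\mathcal E_a\subseteq B_{a,t}(10\sqrt d\,\rho).$$

So the ellipsoids of each level cover $X$. Let $2\mathcal E_a$ be the concentric ellipsoid of twice the size. It lies in $B_{a,t}(1/12)\subset B(0,1)$.

Call two nodes on equal or consecutive levels *neighbors* if their doubled ellipsoids meet. Applying Lemma 3.2(a) and (b) at a common point shows that neighbors have norms within a constant factor. Comparing the volumes of the disjoint balls then shows that each node has $O(1)$ neighbors, with a constant independent of $\rho$. The top level has $O(1)$ nodes, because $N_{x,t}\asymp\|\cdot\|$ when $t\ge1$.

Each node stores its ellipsoid and its neighbors. Given $x\in X$, we descend from the top, moving at each step to a neighbor on the next level whose ellipsoid contains $x$. All $a\in A_\tau$ with $x\in2\mathcal E_a$ are among the final node and its neighbors. This takes $O(\log(1/\lambda))$ time.

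To bound the storage, take $x\in B_{a,t}(\rho)$. By Lemma 3.2, $N_{a,t}\le3N_{x,t}\le3N_x$, so $\nu(x)=\Omega(1/\operatorname{vol}B_{a,t}(\rho))$. Each of the disjoint balls thus carries an $\Omega(1)$ share of the integral of $\nu$. Lemma 3.4 bounds the size of every level, and the space bound of Theorem 3.1 follows.

**Blending.** For $a\in A_\tau$, write $2\mathcal E_a=\{x:(x-a)^{\mathsf T}M_a(x-a)\le1\}$ and put

$$\psi_a(x)=\mu\big((x-a)^{\mathsf T}M_a(x-a)\big),\qquad\phi_a=\psi_a\Big/\sum_{a'}\psi_{a'}.$$

On $X$, the denominator is at least $\mu(1/4)$ and has $O(1)$ nonzero terms. Hence $|\partial_u^k\phi_a(x)|=O(\rho^{-k}N_x(u)^k)$ for $k\le2$. Node $a$ stores the second-order Taylor polynomial $T_a$ of $W$ at $a$, and we define

$$\widetilde W=\sum_a\phi_aT_a,\qquad H(x)=(1+\lambda)\|x\|^2-\widetilde W(x).$$

*Proof of Theorem 3.1.* It remains to verify (i)–(iii). Let $x\in X\cap2\mathcal E_a$. Along the segment from $a$ to $x$, all the norms are comparable to $N_x$, and $N_x(x-a)=O(\rho)$. By Lemma 3.3(c), polarization and Taylor's theorem,

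$$|\partial_u^k(T_a-W)(x)|=O\big(\tau\rho^{3-k}N_x(u)^k\big)\qquad(k=0,1,2).$$

Since $\widetilde W-W=\sum_a\phi_a(T_a-W)$, the product rule gives

$$|\partial_u^k(\widetilde W-W)(x)|=O\big(\tau\rho^{3-k}N_x(u)^k\big)\qquad(k=0,1,2),\tag{3.3}$$

with constants independent of $\rho$. We fix $\rho$ so small that the error for $k=2$ is at most half of $\partial_u^2W$. Then

$$\partial_u^2\widetilde W(x)\asymp\tau N_x(u)^2.\tag{3.4}$$

In particular, *the blended function $\widetilde W$ is convex*. Part (i) follows from (3.3) and Lemma 3.3(a). Part (ii) follows from (3.4) and Lemma 3.2(c).

For (iii), combining (3.3) with Lemmas 3.2(c) and 3.3(b) gives $\nabla H(x)=\Lambda(x-y^*)+o(1)$. The hypothesis therefore implies $\|x-y^*\|\le\frac34d_S(x)+o(1)$. Any point $p$ in the support of $w^*$ then satisfies

$$\|p-y^*\|\ge d_S(x)/4-o(1)\ge1/20 .$$

Shift a fraction $s$ of the weight of $w^*$ onto $p$. By (3.1), this increases $J_x$ by exactly $\lambda s^2\|p-y^*\|^2$. Hence $K_\tau(x)$ contains a segment of length $\sqrt{\tau/\lambda}$. A unit vector $u$ along this segment has $\tau N_x(u)^2\ge1/\lambda$. By (3.4) and the convexity of $\widetilde W$, we conclude that $\Delta H(x)\le\Lambda d-\Omega(1/\lambda)=-\Omega(1/\lambda)$. ∎

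## 4 The General Case in Fixed Dimension

We now cover the complement of $P$ by balls to which Theorem 3.1 applies. Only the balls that see more than one cluster of sites will require storage.

### 4.1 An Implicit Whitney Cover.

Build the deterministic structure of [AMNSW98], which finds a site within twice the nearest distance in $O(\log n)$ time using $O(n)$ space. Let $\mathrm{rep}(z)$ be its answer for the query $z$, and let $r(z)=\|z-\mathrm{rep}(z)\|$.

For a dyadic cube $Q$ with center $z$ and side $\ell$, put $s=8\sqrt d\,\ell$. Call $Q$ *active* if $s\le r(z)\le9s$. In that case, define

$$X_Q=B(z,s/4),\qquad\psi_Q(x)=\mu\big(64\|x-z\|^2/s^2\big).$$

On $X_Q$ we have $s/4\le d_P\le10s$. The function $\psi_Q$ is supported on $B(z,s/8)$ and is at least $\mu(1/4)$ on $Q$.

Every $x\notin P$ lies in an active cube, namely the one with $2s\le d_P(x)<4s$. Also, $x$ lies in only $O(1)$ of the balls $X_Q$, and these can be listed in $O(\log n)$ time by computing $r(x)$ and testing $O(1)$ cubes. The functions $\phi_Q=\psi_Q/\sum_{Q'}\psi_{Q'}$ form a smooth partition of unity on $\mathbb R^d\setminus P$. Their $k$th derivatives are $O(d_P^{-k})$ for $k\le2$.

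### 4.2 Local Approximations and Storage.

Order $P$ greedily, each time taking the site farthest from those already taken. Let $R_p$ be the distance from $p$ to the earlier sites, with $R_p=\infty$ for the first. For any $t>0$, every site is within distance $t$ of some site $p$ with $R_p>t$. For an active cube, define

$$S_Q=\{p\in P\cap B(z,11s):R_p>\tau s\}.$$

Every site in $B(z,10s)$ is within distance $\tau s$ of $S_Q$.

For $x\in X_Q$, the point $v$ of Lemma 3.1, applied to $P$, is within $s/2$ of $z$. The minimizer defining $G_P(x)$ is therefore supported in $B(z,10s)$. Moving its support to $S_Q$ shows that

$$G_P\le G_{S_Q}\le G_P+O(\tau s^2)\quad\text{on }X_Q.$$

We define a local approximation $H_Q$ as follows.

- If $|S_Q|\ge2$, apply Theorem 3.1 to $S_Q$, with origin $z$ and unit of length $s$. Store the resulting structure in a balanced search tree under the key $Q$.
- If $|S_Q|=1$, store nothing and set $H_Q(x)=(1+\lambda)\|x-\mathrm{rep}(z)\|^2$. Here $\mathrm{rep}(z)$ is within $\tau s$ of the single point of $S_Q$.

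In both cases, in units of $s$, the function $H_Q$ satisfies (i)–(iii) of Theorem 3.1 with $G_P$ and $d_P$ in place of $G_S$ and $d_S$. In the second case (iii) is vacuous, because $\|\nabla H_Q\|\ge2d_P$.

The following count is analogous to the count of representatives in [AMM09].

**Lemma 4.1.** *The sum of $|S_Q|$ over all stored cubes is $O(n\log(1/\lambda))$.*

*Proof.* Each $p\in S_Q$ other than the earliest has an earlier site within distance $22s$. Hence $\tau s<R_p\le22s$. For a fixed $p$, this leaves $O(\log(1/\tau))$ scales, and $O(1)$ cubes at each scale. Finally, $|S_Q|\le2(|S_Q|-1)$ for stored cubes. ∎

A weighted geometric mean gives $\min\{\lambda^{-d/2},m^{d+1}\}\le m\,\lambda^{-d^2/(2d+2)}$. By Lemma 4.1, the total storage is $n\lambda^{-d^2/(2d+2)}\log^{O(1)}(1/\lambda)$. This is $O(n/\lambda^{d/2})$, since $d^2/(2d+2)\le d/2-1/4$.

### 4.3 Putting It Together.

*Proof of Theorem 1.1.* Let $F=\sum_Q\phi_QH_Q$. A query involves $O(1)$ cubes and takes $O(\log(n/\lambda))$ time.

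Fix $x\notin P$, choose units so that $d_P(x)=1$, and consider the cubes with $x\in\operatorname{supp}\psi_Q$. Each of their balls $X_Q$ contains $B(x,1/100)$. On this ball, $|H_Q-D|=O(\lambda)$ and $\nabla^2H_Q\preceq(2+2\lambda)I$. Lemma 2.2 applies with a value $\eta=O(\lambda)$ that does not depend on $x$. So $f=(1+\eta)\sqrt F$ satisfies (F1) and (F2) with $O(\lambda)$ in place of $\varepsilon$.

For the remaining properties, we use that all these functions $H_Q$ are much closer than $\lambda$ to the same function $G_P$. The difference of any two has absolute value $O(\delta)$, where $\delta=\tau\ln(1/\tau)=o(\lambda)$, and its Hessian has norm $O(1/\lambda)$. Taylor's theorem with step $\sqrt{\delta\lambda}$ shows that its gradient at $x$ has norm $O(\sqrt{\delta/\lambda})=o(1)$. By (2.1) and (2.2),

$$\nabla F=\nabla H_Q+o(1)\ \text{ for each such }Q,\qquad\nabla^2F=\sum_Q\phi_Q\nabla^2H_Q+o(1).$$

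Together with (ii) and (2.3), this gives (F3) and $\|\nabla^2f\|=O(1/\lambda)$.

If $\|\nabla f(x)\|\le1/2$, then each of these cubes has $\|\nabla H_Q(x)\|\le1+o(1)\le3/2$. By (iii), $\Delta F(x)\le-\Omega(1/\lambda)$, and by (2.3) the same holds for $\Delta f(x)$. Taking $\lambda$ to be a sufficiently small constant multiple of $\varepsilon$ gives (F4) and completes the proof. ∎

## 5 Arbitrary Dimension: Exact Search on a Perturbed Instance

In this section and the next, hidden constants do not depend on $d$. We now use the ANN structure only as a black box. It may return any valid answer, so we need a function that does not depend on its choices.

We obtain one by weighting the sites according to a hierarchy of random samples. The sampling argument is Clarkson's [Cla88]. Random weights have also been used to reduce the complexity of planar weighted Voronoi diagrams [HR15].

### 5.1 Finding the Contenders.

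Let $P=P_0\supseteq P_1\supseteq\dots\supseteq P_{L-1}$, where each set retains the points of its predecessor independently with probability $n^{-1/L}$. Put $P_L=\emptyset$. For a suitable $k=O(d\,n^{1/L}\log n)$ with $k\ge n^{1/L}$, we can fix these sets so that

$$\text{every open ball disjoint from }P_{j+1}\text{ contains at most }k\text{ points of }P_j\qquad(0\le j<L).\tag{5.1}$$

Indeed, balls have VC-dimension $d+1$, so they cut out at most $(n+1)^{d+1}$ subsets of $P_j$. For $j<L-1$, the next sample misses a given subset of more than $k$ points with probability at most $\exp(-kn^{-1/L})$, and a union bound applies. For $j=L-1$, apply Markov's inequality to $|P_{L-1}|$, whose mean is $n^{1/L}$.

Let $\gamma=1+\varepsilon/(20L)$. Give each site $p\in P_j\setminus P_{j+1}$ the weight $\omega_p=\gamma^{4(L-1-j)}$, and define

$$d_\omega(x)=\min_p\omega_p\|x-p\|.$$

Call $p$ a *contender* at $x$ if $\omega_p\|x-p\|\le\gamma\,d_\omega(x)$.

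**Lemma 5.1.** *Every $x\notin P$ has at most $kL$ contenders. They can be listed in time $O(kL\log n\cdot T(n^{1-1/L}))$ using space $O(S(n)\log n)$.*

*Proof.* Build a balanced binary tree on each class $P_j\setminus P_{j+1}$. At every node, store an ANN structure for the sites below it. The nodes of a given depth hold disjoint sets, which gives the space bound.

Querying the roots yields a number $\tilde d$ with $d_\omega(x)\le\tilde d\le\gamma d_\omega(x)$. (If $x\in P$, we detect this here and stop.) Traverse each tree from its root. Call a visited node *promising* if its answer $p$ satisfies $\omega_p\|x-p\|\le\gamma^2\tilde d$, and visit the children of promising nodes only.

A node that holds a contender has an answer of weighted distance at most $\gamma^2d_\omega(x)$, so it is promising. All contenders are therefore reached. In particular, we learn $d_\omega(x)$ exactly and can discard the other leaves.

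Conversely, let $p$ be the answer at a promising node of the tree for class $j$. Every $q\in P_{j+1}$ has $\omega_q\le\omega_p/\gamma^4$, so

$$\omega_p\|x-p\|\le\gamma^3d_\omega(x)\le\gamma^3\omega_q\|x-q\|<\omega_p\|x-q\| .$$

Thus $p$ is strictly closer to $x$ than every point of $P_{j+1}$. By (5.1), there are at most $k$ such sites in $P_j$. Each tree therefore has at most $k$ promising nodes, and at most $2k$ visited nodes, at each depth. These nodes hold disjoint sets, so by concavity their queries take time $O(kT(n^{1-1/L}))$. Summing over depths and trees gives the bound. ∎

### 5.2 Smoothing the Minimum.

We need a smooth maximum that completely ignores arguments far below the largest. Let $\theta$ be the even function with $\theta(t)=|t|/2$ for $|t|\ge1$ and

$$\theta'(t)=\tfrac12\tanh\frac{t}{1-t^2}\qquad(|t|<1).$$

It is smooth and convex, and $\theta''$ is bounded. Writing $\pi=\frac12+\theta'\in[0,1]$, differentiation gives

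$$\theta''\ge2\pi(1-\pi).\tag{5.2}$$

Fix a binary tree of height $h=\lceil\log_2n\rceil$ whose leaves are the sites. Put

$$\sigma=\min\Big\{\frac{\ln\gamma}{2h},\ \frac1{8d}\Big\},\qquad M(a,b)=\frac{a+b}2+\sigma\,\theta\Big(\frac{a-b}\sigma\Big).$$

Then $\max(a,b)\le M(a,b)\le\max(a,b)+\sigma/2$, with equality on the left when $|a-b|\ge\sigma$. Give leaf $p$ the value $a_p(x)=-\ln(\omega_p\|x-p\|)$, and give each internal node the value of $M$ on its two children. With $A(x)$ the value at the root, define

$$f(x)=\gamma\,e^{-A(x)}.$$

The partial derivatives of $M$ are $\pi$ and $1-\pi$. They define a random walk from the root, and $w_p=\partial A/\partial a_p$ is the probability that this walk ends at $p$.

**Lemma 5.2.** *The vector $w$ is supported on the contenders. Near $x$, the function $A$ is unchanged if all leaves that are not contenders at $x$ are deleted.*

*Proof.* If the walk can step to a child, then the child's value exceeds its sibling's value minus $\sigma$. The parent's value then exceeds the child's by at most $3\sigma/2$. So $w_p>0$ implies $a_p\ge A-3h\sigma/2\ge\max_qa_q-\frac34\ln\gamma$.

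This holds for arbitrary leaf values. A non-contender has $a_p<\max_qa_q-\ln\gamma$ throughout a neighborhood of $x$. Lowering all such values continuously to $-\infty$ therefore leaves $A$ unchanged. ∎

*Proof of Theorem 1.2.* By Lemma 5.2, a query needs only the root paths of the contenders. These take $O(kLhd)$ time to evaluate, and Lemma 5.1 gives the stated time and space.

Choose units so that $d_P(x)=1$. Put $r_p=\|x-p\|$, $u_p=(x-p)/r_p$, and $\Gamma=\gamma^{4L}\le1+\varepsilon/3$. Since $\max_p a_p\le A\le\max_pa_p+h\sigma/2$, we have $d_\omega\le f\le\gamma d_\omega$. Hence $f(x)$, and $r_p$ for every contender $p$, lie in $[1,\Gamma]$. This proves (F1).

Next, $\nabla a_p=-u_p/r_p$, so

$$\nabla f=\sum_pw_p\,\frac f{r_p}\,u_p .$$

This vector has norm at most $\Gamma$, and it is within $\Gamma-1/\Gamma\le\varepsilon$ of $x-\bar w=\sum_pw_pr_pu_p$. Also $\sum_p w_pr_p^2\le\Gamma^2\le1+\varepsilon$. This proves (F2).

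For an internal node $v$, let $W_v$ be the probability that the walk visits $v$. Let $b_v$ be the difference between the gradients of its two children, and let $\pi_v$ and $\theta''_v$ be evaluated at $v$. The chain rule gives

$$\nabla^2A=\sum_pw_p\frac{2u_pu_p^{\mathsf T}-I}{r_p^2}+\frac1\sigma\sum_vW_v\,\theta_v''\,b_vb_v^{\mathsf T},\qquad\nabla^2f=f\,\big(\nabla A\,\nabla A^{\mathsf T}-\nabla^2A\big).\tag{5.3}$$

The sum over $v$ is positive semidefinite, and $\nabla A\nabla A^{\mathsf T}\preceq\sum_pw_pu_pu_p^{\mathsf T}/r_p^2$ by Jensen's inequality. Hence $\nabla^2f\preceq\Gamma I$, which gives (F3). Since $\|b_v\|\le2$ and $\sum_vW_v\le h$, we also get $\|\nabla^2f\|=O(h/\sigma)$, as claimed.

Finally, suppose that $\|\nabla f\|\le1/2$, so that $\|\nabla A\|\le1/2$. The gradient at a node is the mean of $\nabla a_p$, conditioned on the walk visiting that node. The law of total variance therefore gives

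$$\sum_vW_v\pi_v(1-\pi_v)\|b_v\|^2=\sum_p\frac{w_p}{r_p^2}-\|\nabla A\|^2\ge\frac23-\frac14=\frac5{12}.$$

Taking traces in (5.3) and using (5.2), we obtain $\Delta A\ge-d+5/(6\sigma)$. Since $d+1/4\le1/(4\sigma)$ and $\sigma\le\varepsilon/40$,

$$\Delta f\le f\Big(\frac14+d-\frac5{6\sigma}\Big)\le-\frac1{2\sigma}\le-\frac1\varepsilon .$$

This proves (F4). ∎

### 5.3 Consequences.

The ANN structures may be randomized. There are at most $2n$ of them, and $O(\log n)$ repetitions make all of them correct on a given query with probability $1-n^{-c}$, for any constant $c$.

The function $f$ does not depend on their random choices. Until the first error, the outputs therefore reveal nothing about those choices. A union bound thus applies even to queries chosen adaptively from earlier outputs, as in gradient descent. (See [AHKO26] for other approaches to adaptive ANN queries.)

*Proof of Corollary 1.1.* For a fixed approximation factor $c>1$, Andoni, Laarhoven, Razenshteyn and Waingarten [ALRW17] solve the fixed-radius near-neighbor problem on $m$ points in space $d\,m^{1+o(1)}$ and time $d\,m^{\varrho+o(1)}$, where $\varrho=1-(1-c^{-2})^2$. The reduction of [HIM12] converts this into an ANN structure, with polylogarithmic overhead and an arbitrarily small constant loss in $c$.

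For (a), apply Theorem 1.2 with $L=2$ and $c=1+\Theta(\varepsilon)$. The exponent of $n$ in the query time is $(1+\varrho)/2+o(1)=1-\Omega(\varepsilon^2)$.

For (b), take $L=\lceil2/\delta\rceil$. For any fixed approximation factor, ANN queries can be answered in time $\mathrm{poly}(d,\log m)$ with polynomial space [HIM12]. ∎

The reduction also applies when the sites are segments, triangles, or other simplices in fixed dimension. Let $r_p$ be the distance to site $p$, and let $u_p=\nabla r_p$. The condition $r_p(x)<t$ is semialgebraic of constant complexity. It therefore selects only $n^{O(1)}$ subsets of the sites as $(x,t)$ varies, which is all that (5.1) requires.

Outside a convex site, $\nabla r_p$ is locally Lipschitz, and $0\preceq\nabla^2r_p\preceq(I-u_pu_p^{\mathsf T})/r_p$ almost everywhere. Thus $\nabla^2a_p\succeq(2u_pu_p^{\mathsf T}-I)/r_p^2$, and the estimates above remain valid. The resulting $f$ has a locally Lipschitz gradient outside the sites. It satisfies (F1) and (F2) everywhere, and (F3) and (F4) almost everywhere. It is strictly superharmonic near each critical point, so it again has no spurious local minimum.

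## 6 Polylogarithmic Query Time in Arbitrary Dimension

We now prove Theorem 1.3. High-dimensional ANN structures with very fast queries project the input and tabulate answers on a grid [HIM12]. We average many such tables, each smoothed so that it is read at a single entry.

We also use Chan's deterministic structure [Cha98]. It finds a site within a factor $\alpha=O(d^{3/2})$ of the nearest distance in time $\mathrm{poly}(d)\log n$, using $\mathrm{poly}(d)\,n$ space. Let $\eta$ be a sufficiently small constant multiple of $\varepsilon$. For each power of two $s$, put $\Omega_s=\{x:d_P(x)\le6\alpha s\}$.

### 6.1 A Single Scale.

**Lemma 6.1.** *There are smooth functions $H_s$ on $\Omega_s$, with $\|\nabla^2H_s\|\le\mathrm{poly}(d,\log n,1/\eta)$, such that:*

- *(a) where $d_P\le5s$, we have $|H_s-D|=O(\eta s^2)$ and $\nabla^2H_s\preceq(2+O(\eta))I$;*
- *(b) elsewhere on $\Omega_s$, we have $H_s\ge9s^2$.*

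*They can all be stored, and each evaluated with its gradient, within the bounds of Theorem 1.3.*

*Proof.* Call $s$ *trivial* if no distance between two sites lies in $[\eta s,\,20\alpha^2s]$. At a trivial scale, the sites form clusters of diameter less than $\eta s$, separated by more than $20\alpha^2s$. For $x\in\Omega_s$, Chan's structure returns a site in the same cluster as the nearest neighbor, and this cluster is locally constant on $\Omega_s$. We let $H_s$ be the squared distance to a fixed representative of that cluster. Only $O(n^2)$ clusterings occur, and we store them all.

There are $O(n^2\log(d/\eta))$ nontrivial scales. Fix one, and choose units so that $s=1$. Let $k=\Theta(\eta^{-2}\log(n/\eta))$, and let $\Pi$ be a $k\times d$ matrix with independent entries $\pm1/\sqrt k$. Then $\|\Pi\|\le\sqrt d$ and $\mathbb E\,\Pi^{\mathsf T}\Pi=I$. For each fixed $x$, with probability at least $1-\eta$, the map $\Pi$ preserves all $n$ distances $\|x-p\|$ within a factor $1\pm\eta$ [Ach03]. Define

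$$g_\Pi(y)=\min\Big\{100,\ \min_p\|y-\Pi p\|^2\Big\}.$$

This function is $20$-Lipschitz, and $g_\Pi(y)-\|y\|^2$ is concave.

Let $\beta$ be a smooth probability density supported inside $(-\frac12,\frac12)^k$. We take it to be a product of $k$ univariate densities, each bounded by $1+1/k$ and having $j$th derivative $O(k^j)$ for $j\le3$. Then $\beta$ and its first three derivatives are bounded by $\mathrm{poly}(k)$.

Tile $\mathbb R^k$ by a uniformly shifted grid of cubes of side $b=\eta/\sqrt k$, and put

$$Y(x)=\sum_c g_\Pi(c)\,\beta\Big(\frac{\Pi x-c}b\Big),$$

where $c$ ranges over the cube centers. At most one term is nonzero. The function $Y$ is smooth, and it is bounded, together with its first three derivatives, by some $B=\mathrm{poly}(d,k,1/\eta)$.

Averaging over the shift gives

$$\mathbb E\,Y(x)=\mathbb E\,g_\Pi(\Pi x-b\zeta),$$

where $\zeta$ has density $\beta$. Since $\|b\zeta\|\le\eta$, this is within $O(\eta)$ of $\min\{D(x),100\}$. Moreover, $g_\Pi(\Pi x-b\zeta)-\|\Pi x\|^2$ is concave in $x$, and $\mathbb E\|\Pi x\|^2=\|x\|^2$. Hence $\nabla^2\mathbb E\,Y\preceq2I$.

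Let $H_s$ be the average of $N$ independent copies of $Y$. The set $\Omega_s$ is a union of $n$ balls, so it has an $(\eta/B)$-net of size $n\,(O(\alpha B/\eta))^d$. At each net point, apply Hoeffding's inequality with accuracy $\eta/d$ to the value and to every entry of the Hessian. For some $N=\mathrm{poly}(d,\log n,1/\eta)$, all these estimates hold simultaneously with positive probability. Fix such an outcome. The derivative bound $B$ extends the estimates from the net to all of $\Omega_s$, giving

$$|H_s-\mathbb E\,Y|=O(\eta),\qquad\|\nabla^2H_s-\nabla^2\mathbb E\,Y\|=O(\eta).$$

Properties (a) and (b) follow.

For each copy, we store $g_\Pi(c)$ only when it is less than $100$. The corresponding cubes lie within distance $11$ of $\Pi P$. Comparing volumes, their number is at most

$$n\,(O(1/\eta))^k=(n/\eta)^{O(\eta^{-2}\log(1/\eta))}.$$

Evaluating a copy takes one projection and one binary search. ∎

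### 6.2 Blending the Scales.

*Proof of Theorem 1.3.* Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[\frac12,5]$, and supported in $[\frac14,6]$. Put $\chi_s=\chi(H_s/s^2)$ on $\Omega_s$, and $\chi_s=0$ elsewhere.

By Lemma 6.1, $\chi_s$ vanishes unless $s/3\le d_P\le3s$, so it is smooth. It equals $1$ when $s\le d_P\le2s$. Thus

$$F=\sum_s\chi_sH_s\Big/\sum_s\chi_s$$

is smooth outside $P$ and has $O(1)$ terms near each point.

On the support of $\chi_s$, Lemma 2.1 gives $\|\nabla H_s\|=O(s)$, and hence $\|\nabla\chi_s\|=O(1/s)$. Lemma 2.2 now shows that a suitable multiple $f$ of $\sqrt F$ satisfies (F1) and (F2). Equations (2.2) and (2.3) give the Hessian bound.

To answer a query, obtain from Chan's structure a distance $r$ with $d_P(x)\le r\le\alpha d_P(x)$. Every scale with $\chi_s(x)\ne0$ lies in $[r/(3\alpha),3r]$. This interval contains $O(1+\log d)$ scales, and $x\in\Omega_s$ for each of them. We evaluate them all. ∎

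## 7 Conclusions

In fixed dimension, accurate gradients and the absence of spurious minima are available at no extra asymptotic cost in storage or query time. In arbitrary dimension, the same guarantees follow from any ANN structure, because approximate search suffices to solve a slightly reweighted instance exactly.

Two questions remain. First, for fixed $\varepsilon$, can (F4) be achieved in arbitrary dimension with polynomial storage and query time $\mathrm{poly}(d,\log n)$? Theorem 1.2 leaves a factor $n^\delta$, and Theorem 1.3 gives up (F4). Second, how quickly can the structure of Theorem 1.1 be built? Its Taylor coefficients are defined by integrals, and we have not studied how to approximate them efficiently.

## A Deferred Proofs

We use the notation of Section 3. The function $E_x$ is convex and vanishes at $y^*$. Therefore

$$K_{st}(x)-y^*\subseteq s\,(K_t(x)-y^*)\qquad(s\ge1),\tag{A.1}$$

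and consequently

$$|\langle u,y-y^*\rangle|\le N_{x,t}(u)\,\max\{t,E_x(y)\}.\tag{A.2}$$

### A.1 Properties of the Local Norms.

*Proof of Lemma 3.2.* Part (a) follows from $K_t\subseteq K_{t'}$ and (A.1).

For (b), let $u=x'-x$, and let $y^*$ be the minimizer for $x$. By (3.2), the function $E_{x'}$ differs by a constant from

$$\widehat E(y)=E_x(y)-\Lambda\langle u,y-y^*\rangle .$$

Since $\Lambda\le3$, inequality (A.2) gives $|\widehat E-E_x|\le(t+E_x)/4$. Also $\widehat E(y^*)=0$, so the minimum of $\widehat E$ lies in $[-t/4,0]$. Subtracting this minimum, we obtain

$$\tfrac34E_x-\tfrac14t\le E_{x'}\le\tfrac54E_x+\tfrac12t .$$

Hence $K_{2t/5}(x)\subseteq K_t(x')\subseteq K_{5t/3}(x)$. By (A.1), the widths of $K_t(x)$ and $K_t(x')$ in any direction are within a factor of $5/2$.

For (c), the outer ball is given by (3.1). For the inner ball, fix $z\in[-\tau,\tau]^d$. Each point in the support of $w^*$ is a corner of the cube around some $p\in S$. Spread its weight over the corners of that cube so that their mean is $p+z$. This changes $J_x$ by $O(\tau)$. As $z$ varies, the mean of the new vector ranges over a cube of side $2\tau$. Thus $K_{C\tau}(x)$ contains such a cube for some constant $C$, and (A.1) completes the proof. ∎

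### A.2 Derivatives of the Entropic Function.

*Proof of Lemma 3.3.* Write $K=K_\tau(x)$ and $Z=\int e^{-E_x(y)/\tau}\,dy$. By (A.1), $\operatorname{vol}K_{j\tau}\le j^d\operatorname{vol}K$ for $j\ge1$. Summing over the shells between consecutive sets $K_{j\tau}$ gives

$$\int\max\{1,E_x/\tau\}^k\,e^{-E_x/\tau}\,dy\asymp\operatorname{vol}K\qquad(0\le k\le3).\tag{A.3}$$

In particular, $Z\asymp\operatorname{vol}K$, which lies between $\Omega(\tau^d)$ and $O(1)$. Part (a) follows from the identity $(1+\lambda)\|x\|^2-W(x)=G_{S^+}(x)-\tau\ln Z$.

Let $y$ be a random point with density $e^{-E_x/\tau}/Z$. Then $\nabla W=\Lambda\,\mathbb E\,y$. By (3.1), $\lambda\|y-y^*\|^2\le E_x(y)$, and by (A.3), $\mathbb E\,E_x(y)=O(\tau)$. This proves (b).

For $k=2,3$, the derivative $\partial_u^kW$ equals $\tau$ times the $k$th central moment of $\xi=\Lambda\langle u,y-y^*\rangle/\tau$. By (A.2) and (A.3), $\mathbb E|\xi|^k=O(N_x(u)^k)$. This gives the upper bounds in (c).

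For the lower bound, let $\ell$ be the width of $K$ with respect to the linear function $\langle u,\cdot\rangle$. Shrink $K$ by a factor of $4$ toward a maximizer of this function, and separately toward a minimizer. The density is $\Omega(1/\operatorname{vol}K)$ on $K$, so both copies have probability $\Omega(1)$. The values of $\langle u,\cdot\rangle$ on the two copies differ by at least $\ell/2$. Hence $\operatorname{Var}\xi=\Omega(\ell^2/\tau^2)$. Finally, Lemma 3.2(c) gives $\ell/\tau=\Omega(\|u\|)$, so $\ell/\tau\asymp N_x(u)$. ∎

### A.3 Counting the Patches.

*Proof of Lemma 3.4.* The first bound is a change of variables through the gradient of a log-Laplace transform, as used by Klartag [Kla06]. The map $\nabla W$ is injective, since $W$ is strictly convex. Its image lies in the bounded set $\Lambda\operatorname{conv}S^+$. Therefore $\int_{B(0,1)}\det\nabla^2W=O(1)$, and the Cauchy–Schwarz inequality gives $\int_{B(0,1)}\nu=O(\tau^{-d/2})$.

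For the second bound, recall that $\tau N_x$ is comparable to the width function of $K_\tau(x)$. Replacing this body by its John ellipsoid shows that

$$\nu(x)\asymp\tau^{-d}\operatorname{vol}K_\tau(x).$$

Fix $p_0\in S^+$, and consider the points $x\in B(0,1)$ that have $p_0$ as a nearest neighbor in $S^+$. On this region, the affine functions $g_p(x)=\|x-p\|^2-\|x-p_0\|^2$ take values in $[0,C]$, for a constant $C$.

If $J_x(w)\le G_{S^+}(x)+\tau$, then Lemma 3.1 gives $\sum_pw_pg_p(x)\le C\lambda$, after increasing $C$ if necessary. Hence $w_p\le\kappa(g_p(x))$, where $\kappa(t)=\min\{1,C\lambda/t\}$. It follows that $K_\tau(x)$ lies in the zonotope

$$p_0+\sum_p\,[0,\kappa(g_p(x))]\cdot(p-p_0),$$

whose volume is

$$\sum_{\{p_1,\dots,p_d\}}|\det(p_1-p_0,\dots,p_d-p_0)|\ \prod_{i=1}^d\kappa(g_{p_i}(x)).$$

For each nonzero term, the map $x\mapsto(g_{p_1}(x),\dots,g_{p_d}(x))$ is an affine bijection. Its Jacobian has absolute value $2^d|\det(p_1-p_0,\dots,p_d-p_0)|$. The integral of that term over the region is therefore at most

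$$2^{-d}\Big(\int_0^C\kappa(t)\,dt\Big)^d=O\big(\lambda^d\ln^d(1/\lambda)\big).$$

There are $O(m^{d+1})$ choices of $p_0,\dots,p_d$. Dividing by $\tau^d$ gives $\int_{B(0,1)}\nu=O(m^{d+1}\ln^{3d}(1/\lambda))$. ∎
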